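\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\title{Cyclic iterated integrals and the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im\,}}
\newcommand{\av}{{\rm av}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}

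\begin{document}

\begin{abstract}
We give a short proof that Chen's cyclic iterated integral identifies the reduced Connes cyclic homology of the de Rham algebra of a simply connected manifold with the $S^1$-equivariant cohomology of its free loop space relative to a point.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the 1970s, K.T.~Chen~\cite{Chen73,Chen77} used iterated integrals to turn words in differential forms on a manifold $X$ into forms on its loop spaces. For the free loop space $LX$ this gives a chain map $I$ from the Hochschild complex of $\Om^*(X)$ to $\Om^*(LX)$, which is a quasi-isomorphism when $X$ is simply connected (see Getzler, Jones and Petrack~\cite{GJP}).\footnote{All coefficients are real. In this introduction $X$ has finite Betti numbers. This is also assumed, tacitly, in~\cite{CV} (see Section~4.4 there), and the main theorem is false without it (Example~\ref{ex:infinite}). We assume neither compactness nor orientability.}
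There is a variant $I^\lambda$ of this integral for cyclic words, that is, for Connes' cyclic complex~\cite{Connes}. The main theorem of Cieliebak and Volkov~\cite[Theorem~3.5 and Corollary~3.6]{CV} determines its kernel and image on homology for simply connected $X$, and gives an isomorphism
\begin{equation}\label{eq:main}
   I^\lambda_*:\ol{HC}^\lambda_*(\Om^*(X))\stackrel{\cong}\longrightarrow H^*_{S^1}(LX,x_0),
\end{equation}
where $x_0$ is a constant loop. The dual isomorphism is used in~\cite{CV26} to describe the string bracket and cobracket.

The proof in~\cite{CV} gets from $I$ to $I^\lambda$ by way of several other versions of cyclic homology. Connes' complex is compared with the positive version, through a completed double complex and a weight argument which makes its zigzags terminate. Goodwillie's theorem~\cite{Goodwillie} on the periodic version then relates the positive version to the negative one, and a theorem of Jones~\cite{Jones} identifies the latter with the cohomology of the Borel construction. For closed manifolds, forms of~\eqref{eq:main} also appear in the work of Chen, Eshmatov and Gan~\cite{CEG} and of Naef and Willwacher~\cite{NW}. The argument in~\cite[Section~4]{NW} likewise combines Jones' theorem with the computation of periodic cyclic homology.

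The purpose of this note is to get from $I$ to $I^\lambda$ directly. Let $\wh I$ be the average of $I$ over all rotations of the loop, $\iota$ the contraction with the rotation vector field, and $B$ Connes' operator. One reads off from the integrals that
$$
   \iota\,\wh I=I^\lambda=\wh I\,B .
$$
The first identity says that $\wh I$ maps the short exact sequence which {\em defines} Connes' complex to the Gysin sequence of differential forms on the Borel construction. The second one says that, on homology, {\em both} outer components of this map are $I^\lambda_*$, in different degrees. The middle component is $I_*$. So~\eqref{eq:main} follows from the five lemma by induction on the degree (Theorem~\ref{thm:main}). The kernel and image in the unreduced case and the dual statement (Corollary~\ref{cor:dual}) come with it.

Thus we need no other version of cyclic homology, no completions, and neither Goodwillie's nor Jones' theorem. Beyond textbook facts we quote two results, neither of which involves the circle action: the theorem on $I$ recalled above, which is also the starting point of~\cite{CV}, and de Rham's theorem for Fr\'echet manifolds.

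The individual ingredients are classical. The correspondence between the sequences of Connes and Gysin is a central theme of~\cite{Goodwillie,Jones}, and induction along Connes' sequence is a standard device~\cite[Section~2.2]{Loday}. Lemma~\ref{lem:B} is Connes' original derivation of his sequence~\cite{Connes}, and Lemma~\ref{lem:units}(a) is a differential graded form of a result in~\cite[Section~2.2]{Loday}. Averaging on loop spaces is used in~\cite{JP}, and the relation between $B$ and rotation of loops is computed in~\cite{GJP} and in~\cite[Section~3]{CV}. We prove these facts in the form needed. Our contribution is the observation that they fit into the single diagram~\eqref{eq:ladder}, and that this diagram suffices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two short exact sequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

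\subsection{From differential graded algebras to Connes' sequence}

Let $(A,d)$ be a differential graded algebra (dga) over $\R$ with unit $1$. We write $|a|:=\deg a-1$ for the degree in the shifted complex $A[1]$. The space $C(A):=\bigoplus_{n\geq0}A^{\otimes(n+1)}$ is spanned by words $c=[a_0|\dots|a_n]$ in homogeneous letters. For such a word put $\eps_i:=|a_0|+\dots+|a_i|$ and $\eps_{-1}:=0$, give $c$ the degree $\eps_n+1$, and define
\begin{align*}
   tc&:=(-1)^{|a_n|\eps_{n-1}}[a_n|a_0|\dots|a_{n-1}],\\
   Nc&:=(1+t+\dots+t^n)c,\qquad sc:=[1|a_0|\dots|a_n],\\
   \delta'c&:=\sum_{i=0}^n(-1)^{\eps_{i-1}}[a_0|\dots|da_i|\dots|a_n]
      +\sum_{i=0}^{n-1}(-1)^{\eps_i}[a_0|\dots|a_ia_{i+1}|\dots|a_n],\\
   \delta c&:=\delta'c+(-1)^{|a_n|(\eps_{n-1}+1)}[a_na_0|a_1|\dots|a_{n-1}],
\end{align*}
where the last term is omitted for $n=0$. Thus $\delta'$ is the bar differential and $\delta$ the Hochschild differential. These operators satisfy the usual identities (cf.~\cite[Section~2.1]{Loday})
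\begin{equation}\label{eq:rel}
\begin{gathered}
   (1-t)\delta'=\delta(1-t),\qquad \delta'N=N\delta,\qquad \delta's+s\delta'=-\id,\\
   \ker(1-t)=\im N,\qquad \ker N=\im(1-t).
\end{gathered}
\end{equation}
{\em Connes' complex} is $C^\lambda_*(A):=C_{*+1}(A)/\im(1-t)$ with the differential $\delta$. Lower indices denote the degree, so $c$ has degree $\eps_n$ in $C^\lambda(A)$. The homology of this complex is $HC^\lambda_*(A)$. Dividing further by all words containing the letter $1$ gives the {\em reduced} complex, with homology $\ol{HC}^\lambda_*(A)$.

\smallskip
{\bf Augmented algebras. }
From now on let $A=\R\cdot1\oplus\ol A$ for a dg ideal $\ol A$. The subcomplex $C^\lambda(\ol A)\subset C^\lambda(A)$ then projects isomorphically onto the reduced complex. The augmentation $A\to\R$ gives splittings
$$
   C(A)=C(\R)\oplus\wt C,\qquad C^\lambda(A)=C^\lambda(\R)\oplus\wt C^\lambda,
$$
where $\wt C$ and $\wt C^\lambda$ are spanned by the words with at least one letter in $\ol A$. All the operators above preserve both summands of $C(A)$. With $K:=(1-t)\wt C$ we have by definition a short exact sequence of $\delta$-complexes
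\begin{equation}\label{eq:connes}
   0\longrightarrow K_*\longrightarrow\wt C_*\longrightarrow\wt C^\lambda_{*-1}\longrightarrow0.
\end{equation}

\begin{lemma}[Connes~\cite{Connes}]\label{lem:B}
The operator $B:=(1-t)sN$ induces isomorphisms $B_*:H_k(\wt C^\lambda)\to H_k(K)$ for all $k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rel} we have $B(1-t)=0$ and $\delta B=-B\delta$, so $B_*$ is defined. Also by~\eqref{eq:rel}, the sequence of complexes
$$
   0\longrightarrow(\wt C^\lambda_{*-1},\delta)\stackrel{N}\longrightarrow(\wt C_*,\delta')\stackrel{1-t}\longrightarrow(K_*,\delta)\longrightarrow0
$$
is exact and its middle term is contractible. Hence the connecting map $\p:H_k(K)\to H_k(\wt C^\lambda)$ is bijective. If $c$ is a cycle in $\wt C^\lambda$, then $sNc$ lifts $Bc$, and $\delta'sNc=-Nc$. Thus $\p B_*=-\id$.
\end{proof}

The next lemma will start the induction.

\begin{lemma}\label{lem:units}
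(a) The inclusion $C^\lambda(\ol A)\subset\wt C^\lambda$ is a quasi-isomorphism, so $H_*(\wt C^\lambda)\cong\ol{HC}^\lambda_*(A)$.

(b) If $H^k(\ol A)=0$ for $k\leq0$, then $H_k(\wt C^\lambda)=0$ for $k<0$.
\end{lemma}

\begin{proof}
Use words whose letters are either $1$ or in $\ol A$, and let $F_m\subset\wt C^\lambda$ be the subcomplex spanned by those with at most $m$ letters in $\ol A$. Then $F_0=0$ and $\bigcup_mF_m=\wt C^\lambda$. Cutting a cyclic word in front of each letter from $\ol A$ gives
$$
   F_m/F_{m-1}\cong(V^{\otimes m})_{\Z_m}\qquad(m\geq1).
$$
Here the subscript denotes coinvariants under cyclic permutation, and $V=\bigoplus_{j\geq0}V_j$, where $V_j$ consists of the blocks $[a|1^j]$ of degree $|a|-j$ in which $a\in\ol A$ is followed by $j$ units.

Products of two letters from $\ol A$ drop out modulo $F_{m-1}$. A block with $j\geq1$ units contributes $j+1$ products involving a unit, and these all give the same word, with alternating signs. So the differential is induced by the following one on $V$:
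$$
   [a|1^j]\longmapsto[da|1^j]+
   \begin{cases}(-1)^{|a|}[a|1^{j-1}]&j\geq2\text{ even},\\0&\text{otherwise}.\end{cases}
$$
Thus $V$ is the direct sum of $V_0=\ol A[1]$ and the complexes $V_{2i}\oplus V_{2i-1}$, $i\geq1$, which are cones of isomorphisms and hence acyclic. Over $\R$, homology commutes with tensor products and with coinvariants of finite groups. Therefore the inclusion $V_0\subset V$ induces an isomorphism
\begin{equation}\label{eq:graded}
   \bigl(H(\ol A)[1]^{\otimes m}\bigr)_{\Z_m}\stackrel{\cong}\longrightarrow H(F_m/F_{m-1}).
\end{equation}
The left hand side is the homology of the corresponding subquotient of $C^\lambda(\ol A)$, and under the hypothesis of (b) it vanishes in negative degrees. Both assertions follow by induction on $m$ and passage to the union.
\end{proof}

\subsection{From loop spaces to the Gysin sequence}

Let $X$ be a connected manifold with base point $x_0$, which we also view as a constant loop in $LX=C^\infty(S^1,X)$. The circle $S^1=\R/\Z$ acts on $LX$ by $\phi_\tau(\gamma)=\gamma(\cdot+\tau)$. By definition, $H^*_{S^1}(LX)$ is the singular cohomology of $(LX\times S^\infty)/S^1$, and similarly for the relative group. We approximate $S^\infty$ by $S^{2r+1}$ and set
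$$
   E:=LX\times S^{2r+1},\quad E_0:=\{x_0\}\times S^{2r+1},\quad M:=E/S^1,\quad M_0:=E_0/S^1.
$$
Since $S^{2r+1}$ is $2r$-connected, the projection $\pr:E\to LX$ and the inclusion $S^{2r+1}\subset S^\infty$ induce isomorphisms
\begin{equation}\label{eq:approx}
   H^k(LX,x_0)\cong H^k(E,E_0),\qquad H^k_{S^1}(LX,x_0)\cong H^k(M,M_0)\qquad(k\leq2r),
\end{equation}
and likewise for the absolute groups.

\smallskip
{\bf Differential forms. }
On a smoothly paracompact Fr\'echet manifold, integration over smooth simplices identifies de Rham cohomology with singular cohomology~\cite[Theorem~34.7]{KM}. This applies to $LX$, $E$ and $M$, which are separable, metrizable and modelled on nuclear Fr\'echet spaces~\cite[Theorem~16.10]{KM}. Each of the three pairs $(Y,Y_0)$ above has a smooth retraction $Y\to Y_0$. So $H^*(Y,Y_0)$ is computed by the complex $\Om^*(Y,Y_0)$ of forms whose pullback to $Y_0$ vanishes.

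On $LX$ and on $E$ we denote the circle action by $\phi_\tau$ and the contraction with its generating vector field by $\iota$. The average $\av:=\int_0^1\phi_\tau^*\,d\tau$ is a projection onto the subcomplex $\Om^*_\inv$ of invariant forms. By Cartan's formula,
$$
   \av-\id=dh+hd,\qquad h:=\int_0^1(1-\tau)\,\phi_\tau^*\iota\,d\tau.
$$
Both $\av$ and $h$ preserve relative forms, so $\Om^*_\inv(E,E_0)$ also computes $H^*(E,E_0)$.

Forms on $M$ are the same as invariant forms on $E$ annihilated by $\iota$. For such a form $\alpha$ we have $\iota(\theta\wedge\alpha)=\alpha$, where $\theta$ is the pullback to $E$ of a connection form on $S^{2r+1}$. This gives the {\em Gysin sequence}
\begin{equation}\label{eq:gysin}
   0\longrightarrow\Om^*(M,M_0)\longrightarrow\Om^*_\inv(E,E_0)\stackrel{\iota}\longrightarrow\Om^{*-1}(M,M_0)\longrightarrow0.
\end{equation}
It is a short exact sequence of complexes if the last term is given the differential $-d$.

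%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Iterated integrals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The averaged iterated integral}

We now take $A=\Om^*(X)$ and $\ol A=\Om^*(X,x_0)$. For $a\in A$ and $\tau\in S^1$ let $a(\tau)\in\Om^*(LX)$ be the pullback of $a$ under $\gamma\mapsto\gamma(\tau)$. The form $\iota a(\tau)$ has degree $|a|$, and $\phi_\sigma^*a(\tau)=a(\tau+\sigma)$. Consider the standard simplex and the space of cyclically ordered tuples,
\begin{align*}
   \Delta^n&:=\{0\leq\tau_1\leq\dots\leq\tau_n\leq1\},\\
   \Delta^{n+1}_\cyc&:=\{(\sigma,\sigma+\tau_1,\dots,\sigma+\tau_n)\mid\sigma\in S^1,\ \tau\in\Delta^n\}\subset(S^1)^{n+1}.
\end{align*}
{\em Chen's iterated integral} and its {\em cyclic version} send $c=[a_0|\dots|a_n]$ to
\begin{align*}
   Ic&:=\int_{\Delta^n}a_0(0)\wedge\iota a_1(\tau_1)\wedge\dots\wedge\iota a_n(\tau_n),\\
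   I^\lambda c&:=\int_{\Delta^{n+1}_\cyc}\iota a_0(\tau_0)\wedge\iota a_1(\tau_1)\wedge\dots\wedge\iota a_n(\tau_n).
\end{align*}
These are Lebesgue integrals of $\Om^*(LX)$-valued functions, so no orientations are involved. Recall that $dI=I\delta$. Indeed, $d\iota a(\tau)=\p_\tau a(\tau)-\iota(da)(\tau)$, and integrating the terms with $\p_\tau$ produces the products in $\delta$, one for each face of $\Delta^n$. Hence
$$
   \wh I:=\av\circ I:C(A)\longrightarrow\Om^*_\inv(LX)
$$
is a chain map, homotopic to $I$ as a map into $\Om^*(LX)$.

\begin{lemma}\label{lem:key}
We have $\iota\wh I=I^\lambda=\wh IB$.
\end{lemma}

\begin{proof}
The parametrization of $\Delta^{n+1}_\cyc$ by $S^1\times\Delta^n$ preserves measure, so
$$
   \wh Ic=\int_{\Delta^{n+1}_\cyc}a_0(\tau_0)\wedge\iota a_1(\tau_1)\wedge\dots\wedge\iota a_n(\tau_n).
$$
As $\iota$ is a derivation of square zero, this gives $\iota\wh Ic=I^\lambda c$.

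The word $tsc$ has the letter $1$ in position $1$. Since $\iota1=0$, we get $Itsc=0$ and thus $IBc=\sum_{j=0}^nIst^jc$. Now cut $\Delta^{n+1}_\cyc$ into $n+1$ simplices according to which $\tau_i$ comes first after $0\in S^1$. The sign in $t^jc$ is exactly the sign for permuting the forms $\iota a_i(\tau_i)$ cyclically. So the terms $Ist^jc$ are the contributions of these simplices to $I^\lambda c$, and $IBc=I^\lambda c$. This form equals $\iota\wh Ic$, so it is invariant and averaging does not change it.
\end{proof}

By the lemma, $I^\lambda(1-t)=0$, $dI^\lambda=-I^\lambda\delta$, and each $I^\lambda c$ is invariant and annihilated by $\iota$. Hence $\pr^*I^\lambda c$ is a form on $M$, compatibly with increasing $r$. Taking $2r\geq k$ we obtain a map
$$
   I^\lambda_*:HC^\lambda_k(A)\longrightarrow H^k_{S^1}(LX).
$$
Moreover, $I^\lambda$ kills words containing $1$ and takes values in $\Om^*(LX,x_0)$. So it also defines the map in~\eqref{eq:main}.

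\begin{remark}\label{rem:signs}
These are the maps of~\cite[Section~3.2]{CV}. There a simplex in the Borel construction is lifted to $LX\times S^\infty$, projected to $LX$ and paired with $I^\lambda c$, which amounts to integrating our form on $M$ over it. As for signs, the word $(a_0|\dots|a_n)$ of~\cite{CV} is $(-1)^{\sum_ii|a_i|}[a_0|\dots|a_n]$. This substitution turns the operators $t$, $d+b'$, $d+b$, $I$ of~\cite{CV} into $t$, $\delta'$, $\delta$, $I$. It turns $s$, $B$, $I^\lambda$ into the negatives of ours, which affects no kernel or image.
\end{remark}

\subsection{The simply connected case}

We use the following nonequivariant result. In view of de Rham's theorem, it is the one quoted as Theorem~3.3 in~\cite{CV}.

\begin{theorem}[Chen; Getzler, Jones and Petrack~\cite{GJP}]\label{thm:chen}
If $X$ is a simply connected manifold with finite Betti numbers, then $I:(C(\Om^*(X)),\delta)\to(\Om^*(LX),d)$ is a quasi-isomorphism.
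\end{theorem}

We can now prove the main theorem. As before, $1^j$ is the word consisting of $j$ units. We write $H^*_{S^1}(\{x_0\})=\R[u]$ with $\deg u=2$.

\begin{theorem}[Cieliebak and Volkov~\cite{CV}]\label{thm:main}
Let $X$ be as in Theorem~\ref{thm:chen}.

(a) The map $I^\lambda_*:\ol{HC}^\lambda_*(\Om^*(X))\to H^*_{S^1}(LX,x_0)$ is an isomorphism.

(b) The map $I^\lambda_*:HC^\lambda_*(\Om^*(X))\to H^*_{S^1}(LX)$ has a kernel with basis $[1],[1^3],[1^5],\dots$, and its image is
$$
   \ker\bigl(H^*_{S^1}(LX)\to H^*_{S^1}(\{x_0\})\bigr)\cong H^*_{S^1}(LX)/\R[u].
$$
\end{theorem}

\begin{proof}
(a) By naturality, $I$ and $\wh I$ respect the splittings $C(A)=C(\R)\oplus\wt C$ and $\Om^*(LX)=\R\oplus\Om^*(LX,x_0)$. Fix $r$ and pull all forms back to $E$, omitting $\pr^*$ from the notation. The identity $\iota\wh I=I^\lambda$ shows that $\wh I$ maps $K$ to $\ker\iota$, and that we have a morphism from~\eqref{eq:connes} to~\eqref{eq:gysin}:
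\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=18pt{
   0\ar[r]&K_*\ar[r]\ar[d]^{\wh I}&\wt C_*\ar[r]\ar[d]^{\wh I}&\wt C^\lambda_{*-1}\ar[r]\ar[d]^{I^\lambda}&0\\
   0\ar[r]&\Om^*(M,M_0)\ar[r]&\Om^*_\inv(E,E_0)\ar[r]^-{\iota}&\Om^{*-1}(M,M_0)\ar[r]&0.
}}
\end{equation}
Since $\wh I$ is homotopic to $I$, Theorem~\ref{thm:chen} and~\eqref{eq:approx} show that the middle arrow is an isomorphism on homology in degrees $\leq2r$.

Pass to the long exact sequences and replace $H_k(K)$ by $H_k(\wt C^\lambda)$, using the isomorphism $B_*$ of Lemma~\ref{lem:B}. By the identity $\wh IB=I^\lambda$, the result is a commuting diagram with exact rows
$$
\xymatrix@C=7pt{
   H_{k-1}(\wt C)\ar[r]\ar[d]^{\wh I_*}&H_{k-2}(\wt C^\lambda)\ar[r]\ar[d]^{I^\lambda_*}&H_k(\wt C^\lambda)\ar[r]\ar[d]^{I^\lambda_*}&H_k(\wt C)\ar[r]\ar[d]^{\wh I_*}&H_{k-1}(\wt C^\lambda)\ar[d]^{I^\lambda_*}\\
   H^{k-1}(E,E_0)\ar[r]&H^{k-2}(M,M_0)\ar[r]&H^k(M,M_0)\ar[r]&H^k(E,E_0)\ar[r]&H^{k-1}(M,M_0).
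}
$$
We claim that the central arrow is bijective for all $k\leq2r$. For $k<0$ its target vanishes, and so does its source by Lemma~\ref{lem:units}(b), because $X$ is connected. Let $0\leq k\leq2r$ and assume the claim in all lower degrees. Then the other four vertical arrows are bijective, and the five lemma gives the claim in degree $k$. As $r$ was arbitrary, part~(a) follows from~\eqref{eq:approx} and Lemma~\ref{lem:units}(a).

(b) We have $HC^\lambda_*(A)=HC^\lambda_*(\R)\oplus H_*(\wt C^\lambda)$ and $H^*_{S^1}(LX)=\R[u]\oplus H^*_{S^1}(LX,x_0)$. The map $I^\lambda_*$ vanishes on $HC^\lambda_*(\R)$, and we have just seen that it is an isomorphism between the second summands. Since $t(1^j)=(-1)^{j-1}1^j$, the words $1^j$ with $j$ odd form a basis of $C^\lambda(\R)$. They all have odd degree, so they also form a basis of $HC^\lambda_*(\R)$.
\end{proof}

\begin{remark}
Apart from connectedness, the hypotheses on $X$ entered only through Theorem~\ref{thm:chen}. So (a) and (b) hold for every connected manifold for which $I$ is a quasi-isomorphism.
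\end{remark}

\begin{example}[infinite Betti numbers]\label{ex:infinite}
The finiteness assumption cannot be removed from Theorem~\ref{thm:main}. Let $X$ be the complement in $\R^4$ of the points $(j,0,0,0)$, $j=1,2,\dots$, with $x_0=0$, and let $X_n\subset X$ be the set where the first coordinate is less than $n+\frac12$. These manifolds are simply connected, and their reduced cohomology lies in degree $3$. So the group~\eqref{eq:graded} lies in degree $2m$, and $\ol{HC}^\lambda_4$ is naturally the symmetric square $S^2H^3$. The $LX_n$ form an increasing open cover of $LX$. Theorem~\ref{thm:main} for the $X_n$ therefore identifies $H^4_{S^1}(LX,x_0)$ with $\varprojlim S^2\R^n$, the space of all infinite symmetric matrices. But the image of $S^2H^3(X)$ contains only matrices of finite rank.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality}
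%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The dual of the reduced complex computes the {\em reduced cyclic cohomology} $\ol{HC}^k_\lambda(A)=\Hom(\ol{HC}^\lambda_k(A),\R)$. For $A=\Om^*(X)$, the formula $(J_{\lambda*}z)(c):=\langle I^\lambda_*c,z\rangle$ defines the adjoint of the cyclic iterated integral,
$$
   J_{\lambda*}:H^{S^1}_k(LX,x_0)\longrightarrow\ol{HC}^k_\lambda(\Om^*(X)).
$$

\begin{corollary}[{\cite[Section~4.6]{CV}}]\label{cor:dual}
For $X$ as in Theorem~\ref{thm:chen}, the map $J_{\lambda*}$ is an isomorphism in every degree.
\end{corollary}

\begin{proof}
The space $H(\ol A)[1]$ is finite dimensional and lies in positive degrees. So the group~\eqref{eq:graded} is finite dimensional and lies in degrees $\geq m$, and hence each $\ol{HC}^\lambda_k(A)$ is finite dimensional. By Theorem~\ref{thm:main}(a), so is $H^k_{S^1}(LX,x_0)$. The dual of this space is therefore $H_k^{S^1}(LX,x_0)$, and $J_{\lambda*}$ is the transpose of the isomorphism $I^\lambda_*$.
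\end{proof}

\end{document}
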